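\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\Msf{\mathsf{M}}
\newcommand\Hsf{\mathsf{H}}
\newcommand\Ssf{\mathsf{S}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[Complete foliations of every dimension]{Complete holomorphic foliations of every dimension on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q28, 32M25; secondary 32E30, 32Q56, 57R32}
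\keywords{Stein manifold; complete holomorphic foliation; Haefliger structure}

\begin{abstract}
We prove that a Stein manifold of dimension $n>1$ with an arbitrary Riemannian metric carries, for each $k=1,\ldots,n-1$, a nonsingular holomorphic foliation of dimension $k$ whose leaves are closed and complete. This removes the hypothesis on the tangent bundle from a theorem of Alarc\'on and Forstneri\v c. For $k<[n/2]$, the tangent bundle of the foliation can be chosen in any homotopy class of complex subbundles. The proof combines an existence theorem for holomorphic submersions into non-Hausdorff manifolds with a realization theorem for normal bundles of holomorphic Haefliger structures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ggot$ be a Riemannian metric on a connected complex manifold $X$. We call a submanifold of $X$ \emph{$\ggot$-complete} when the paths in it that leave each of its compact subsets all have infinite $\ggot$-length. This paper is about nonsingular holomorphic foliations whose leaves are closed in $X$ and $\ggot$-complete.

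The subject began with Yang's question \cite{Yang} whether a bounded complex submanifold of $\C^n$ can be complete; its history is told in \cite{AlarconSurvey}. Jones \cite{Jones} found the first examples, which were discs. Globevnik \cite{Globevnik1,Globevnik2} constructed holomorphic functions with complete level sets on the ball, and then on all pseudoconvex domains in $\C^n$, by prescribing their behaviour on a labyrinth of compact sets. Alarc\'on \cite{AlarconJDG} obtained nonsingular foliations of this kind, among them foliations by hypersurfaces on arbitrary Stein manifolds.

The most general result known to us is due to Alarc\'on and Forstneri\v c \cite[Theorem 1.1]{AF}. On a Stein manifold $X$ of dimension $n$, it gives a nonsingular foliation of dimension $k$ with closed complete leaves if $[n/2]\le k<n$, and also for smaller $k$ if $TX$ has a trivial quotient bundle of rank $n-k$. Their leaves are components of the fibres of a submersion $X\to\C^{n-k}$, so their method needs this hypothesis. For every $n\ge4$ there are Stein manifolds on which it fails for all $k<[n/2]$; see \cite[Theorem I]{F03}. Our main result is that the conclusion holds without it.

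\begin{theorem}\label{th:main}
Let $X$ be a Stein manifold of dimension $n>1$, and let $\ggot$ be any Riemannian metric on $X$. For each $k\in\{1,\ldots,n-1\}$, the manifold $X$ carries a nonsingular holomorphic foliation of dimension $k$ with closed, $\ggot$-complete leaves. Moreover, if $k<[n/2]$, then every continuous complex subbundle of $TX$ of rank $k$ is homotopic to the tangent bundle of such a foliation.
\end{theorem}

For $2\le k<[n/2]$ we know of no earlier proof that every Stein manifold has a nonsingular holomorphic foliation of dimension $k$, even with no condition on the leaves. For $k=1$ one can use a vector field without zeros, but its orbits need not be closed or complete. The range in the last assertion is within two of the best possible; see Remark \ref{rem:Bott}.

Our foliations also come from submersions. To allow nontrivial normal bundles, we let the target be non-Hausdorff and enlarge it during the construction.

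\begin{definition}\label{def:pre}
A \emph{premanifold} of dimension $q$ is a topological space $Y$, not necessarily Hausdorff, with a holomorphic atlas modelled on $\C^q$. A \emph{chart} is an open subset of $Y$ identified biholomorphically with an open subset of $\C^q$. Gluing $\C^q$ to $Y$ along a nonempty chart gives a premanifold containing $Y$ as an open subset. An \emph{enlargement} of $Y$ is the result of finitely or countably many successive gluings of this kind. A \emph{formal submersion} from $X$ to $Y$ is a pair $(f,\theta)$, where $f:X\to Y$ is continuous and $\theta:TX\to f^*TY$ is a continuous epimorphism of complex vector bundles.
\end{definition}

Points of a premanifold are closed. Hence the components of the fibres of a holomorphic submersion $X\to Y$ form a nonsingular holomorphic foliation with closed leaves. The analytic basis of the paper is the following Runge theorem, proved in Section \ref{sec:runge}.

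\begin{theorem}\label{th:runge}
Let $1\le q<n$, and let $U$ be an open neighbourhood of a compact convex set $K\subset\C^n$. Then $K$ has an open neighbourhood $V\Subset U$ with the following property. Given a holomorphic submersion $f:U\to Y$ into a premanifold of dimension $q$, a bounded open set $U'\supset V$, and $\epsilon>0$, there are an enlargement $Y'$ of $Y$, a holomorphic submersion $f':U'\to Y'$, and a holomorphic map $\gamma:V\to U$ such that
\[
f'=f\circ\gamma\quad\text{and}\quad |\gamma-\Id|<\epsilon\quad\text{on } V.
\]
\end{theorem}

The scheme of the proof comes from two recent works: the proof by OpenAI \cite{OpenAI} that K3 surfaces are Oka, and its development by An, Du, Guo, Wang, and Xie \cite{ADGWX}, who showed that the Oka property is local. We take from them four ideas: to make boundary fibres thin by a polynomial change of the source coordinates, to enlarge the domain in one variable with the others as parameters, to collapse planar corridors, and to induct over real faces. Those papers treat maps into a fixed Hausdorff manifold with no condition on the rank, and we do not use their results. We carry out the scheme with locally biholomorphic changes of the source and with the approximation and gluing theorems for submersions of Forstneri\v c \cite{F03}.

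In Section \ref{sec:global} we deduce a global statement, following the method of \cite{F03,F04} and using labyrinths as in \cite{Globevnik1,AF}.

\begin{theorem}\label{th:global}
Let $X$ be a Stein manifold of dimension $n$ with a Riemannian metric $\ggot$, and let $(f_0,\theta_0)$ be a formal submersion from $X$ to a premanifold $Y$ of dimension $q$, where $1\le q<n$. Then there are an enlargement $Y'$ of $Y$ and a holomorphic submersion $f:X\to Y'$ with $\ggot$-complete fibres such that $\ker df$ is homotopic to $\ker\theta_0$. If $Y$ is covered by open sets biholomorphic to $\C^q$, one can take $Y'=Y$.
\end{theorem}

The case $Y=\C^q$ recovers \cite[Theorem 1.1]{AF}. The last assertion also applies when $Y$ is a Grassmannian, or a Stein manifold with the density property \cite{Varolin}.

Theorem \ref{th:global} reduces Theorem \ref{th:main} to the problem of finding a formal submersion into some premanifold. We solve it in Section \ref{sec:top}.

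\begin{theorem}\label{th:top}
Let $q\ge2$, and let $N$ be a complex vector bundle of rank $q$ over a CW complex $W$ of dimension at most $2q-2$. There are a premanifold $Y$ of dimension $q$ and a continuous map $h:W\to Y$ with $h^*TY\cong N$. In particular, $N$ is the normal bundle of a holomorphic Haefliger structure.
\end{theorem}

For $\dim W\le q$, the last assertion follows from a theorem of Landweber \cite{Landweber}, which is one of our inputs. Its analogue for smooth Haefliger structures is predicted by the Haefliger--Thurston conjecture; see \cite{Nariman}.

\section{Proof of Theorem \ref{th:runge}}\label{sec:runge}

Throughout this section $1\le q<n$, sources have dimension $n$, and targets are premanifolds of dimension $q$. All submersions are holomorphic, and $\Delta_r=\{\zeta\in\C:|\zeta|<r\}$.

Let $U,U',V$ be open sets in a complex manifold with a fixed Riemannian distance, and let $V\subset U\cap U'$. We call a submersion $f:U\to Y$ \emph{extendable from $V$ to $U'$} if there are submersions $f'$ from $U'$ into enlargements of $Y$ such that $f'=f\circ\gamma$ on $V$, with holomorphic maps $\gamma:V\to U$ arbitrarily uniformly close to the identity. This notion is transitive. Namely, if $f$ is extendable from $V$ to $U'$, and every submersion on $U'$ is extendable from $V'$ to $U''$, then $f$ is extendable from any open set $V''\Subset V\cap V'$ to $U''$.

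We begin with three consequences of the methods in \cite{F03}.

\begin{lemma}\label{lem:compare}
Let $f:U\to Y$ be a submersion on a Stein manifold, and let $V\Subset U$ be open. If the graph of a holomorphic map $f':V\to Y$ lies in a sufficiently small neighbourhood of the graph of $f$ in $U\times Y$, then $f'=f\circ\gamma$ with $\gamma:V\to U$ holomorphic and as close to the identity as desired.
\end{lemma}

\begin{proof}
Since $U$ is Stein, $\ker df$ has a holomorphic complement $N\subset TU$. There is also a holomorphic map $\exp$ from a neighbourhood of the zero section of $TU$ to $U$, with $\exp(0_x)=x$ and fibre derivative the identity at $0_x$. Over a neighbourhood of $\overline V$, the map $N_x\ni v\mapsto(x,f(\exp v))$ takes a neighbourhood of the zero section biholomorphically onto a neighbourhood of the graph of $f$. So $f'$ corresponds to a small holomorphic section $v$ of $N|_V$, and we take $\gamma=\exp v$.
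\end{proof}

\begin{lemma}\label{lem:chart}
Let $C\subset\C^n$ be a product of closed Jordan discs. A submersion defined near $C$ which maps $C$ into a chart is extendable from some neighbourhood of $C$ to $\C^n$.
\end{lemma}

\begin{proof}
Glue $\C^q$ along the chart and regard the submersion $f$ as $\C^q$-valued near a slightly larger product $C'$ of Jordan discs. By \cite[Theorem 2.5]{F03}, a submersion to $\C^q$ defined near a polynomially convex compact set is a uniform limit there of submersions $\C^n\to\C^q$, provided that its differential extends to a continuous epimorphism $T\C^n\to\C^n\times\C^q$. This applies to $C'$, which is polynomially convex and has a basis of contractible neighbourhoods. Now use Lemma \ref{lem:compare}.
\end{proof}

Two compact sets $A,B$ form a \emph{Cartan pair} if $A\cup B$ has a basis of Stein neighbourhoods and $\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$.

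\begin{lemma}\label{lem:glue}
Let $(A,B)$ be a Cartan pair, and let $U\supset A$, $U'\supset B$, and $V\supset A\cap B$ be open sets with $V\subset U\cap U'$. There are open sets $A'\supset A$ and $B'\supset B$, depending only on these data, such that every submersion on $U$ which is extendable from $V$ to $U'$ is extendable from $A'$ to $A'\cup B'$.
\end{lemma}

\begin{proof}
We use the splitting theorem \cite[Theorem 4.1]{F03}. It provides neighbourhoods $A'\Subset U$ of $A$ and $B'\Subset U'$ of $B$, with $A'\cap B'\Subset V$, such that every holomorphic map $\gamma$ sufficiently close to the identity on $V$ satisfies $\gamma\circ\beta=\alpha$ on $A'\cap B'$. Here $\alpha$ and $\beta$ are injective holomorphic maps on $A'$ and $B'$ which tend to the identity with $\gamma$. If $f'=f\circ\gamma$ on $V$, then $f\circ\alpha$ and $f'\circ\beta$ agree on $A'\cap B'$ and define a submersion on $A'\cup B'$.
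\end{proof}

The next lemma enlarges an annulus, provided that each fibre over one circle is mapped into a chart.

\begin{lemma}\label{lem:annulus}
Let $0<a<a'<c'<c<b$ and $R>c$, and let $P\Subset P^+$ be open polydiscs in $\C^{n-1}$. Suppose that $g:\{a<|\zeta|<b\}\times P^+\to Y$ is a submersion and that $g(\{\zeta\}\times P^+)$ lies in a chart whenever $|\zeta|=c$. Then $g$ is extendable from $\{a'<|\zeta|<c'\}\times P$ to $\{a'<|\zeta|<R\}\times P$.
\end{lemma}

\begin{proof}
Let $\ell$ be a large integer. Put $s=(\zeta/c)^\ell$, and let $\delta(\zeta)$ be the distance from $s$ to the ray $(-\infty,-1]$. On $\{\delta>0\}$ define, using the principal branch,
\begin{equation}\label{eq:iota}
\iota(\zeta)=\zeta\,(1+s)^{-1/\ell},\qquad\text{so that}\quad
\big(\iota(\zeta)/c\big)^\ell=\frac{s}{1+s}.
\end{equation}
This function has no critical points in $\{\zeta\ne0\}$. It tends to the identity uniformly on $\{|\zeta|\le c'\}$ as $\ell\to\infty$. Set
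\[
T=\{a'\le|\zeta|\le R\},\qquad A=T\cap\{\delta\ge\tfrac14\},\qquad B=T\cap\{\delta\le\tfrac12\}.
\]
On $A$ we have $|1+s|\ge\frac14$, and hence
\begin{equation}\label{eq:bounds}
\tfrac12\min\{|s|,1\}\le\Big|\frac{s}{1+s}\Big|\le5.
\end{equation}
It follows that $\iota(A)\subset\{a<|\zeta|<b\}$ for large $\ell$. Thus $g_\ell=g\circ(\iota\times\Id)$ is a submersion near $A\times\overline P$.

On $B$ we have $|s|\ge\frac12$, so $B$ misses $\{|\zeta|\le c'\}$ for large $\ell$. The set $B$ has $\ell$ components, and each of them meets $A$ in a U-shaped closed Jordan disc $C_i$. On $C_i$ the function $s/(1+s)$ omits $[0,\infty)$, and its modulus lies in $[\frac14,5]$ by \eqref{eq:bounds}. By \eqref{eq:iota}, $\iota(C_i)$ therefore lies within $O(1/\ell)$ of a single point of the circle $|\zeta|=c$. The hypothesis and the compactness of this circle and of $\overline P$ now show that, for large $\ell$, each set $g_\ell(C_i\times\overline P)$ lies in a chart.

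By Lemma \ref{lem:chart}, applied to each $C_i\times\overline P$, the map $g_\ell$ is extendable from a neighbourhood of $(A\cap B)\times\overline P$ to a neighbourhood of $B\times\overline P$. Apply Lemma \ref{lem:glue} to the Cartan pair $(A\times\overline P,B\times\overline P)$. We get a submersion near $T\times\overline P$ which equals $g\circ(\iota\times\Id)\circ\alpha$ near $A\times\overline P$, with $\alpha$ arbitrarily close to the identity. This proves the lemma.
\end{proof}

A chain of shears produces the thin fibres which Lemma \ref{lem:annulus} requires.

\begin{lemma}\label{lem:polydisc}
If $0<t<r$ and $R>t$, then every submersion $f:\Delta_r^n\to Y$ is extendable from $\Delta_t^n$ to $\Delta_R^n$.
\end{lemma}

\begin{proof}
We may rescale the coordinates separately and enlarge one factor at a time. By transitivity, it is enough to show for $r>1$ and $R>1$ that $f$ is extendable from $\Delta_1^n$ to $\Delta_R\times\Delta_1^{n-1}$.

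Fix $1<\sigma<a<\lambda<b<r$, and put $P^+=\Delta_\sigma^{n-1}$ and $z'=(z_2,\ldots,z_n)$. For a large integer $m$, define an automorphism $w=\Phi(z)$ of $\C^n$ by
\[
w_1=z_1,\qquad w_j=z_j+(w_{j-1}/\lambda)^m\quad(j=2,\ldots,n).
\]
As $m\to\infty$, it tends to the identity uniformly on $\overline\Delta{}_1^n$. Take $m$ so large that $\lambda(b+\sigma)^{1/m}<b$ and $\lambda(a-\sigma)^{1/m}>a$. Since $|w_{j-1}|=\lambda|w_j-z_j|^{1/m}$, descending induction on $j$ shows that for $z\in\C\times P^+$,
\begin{equation}\label{eq:chain}
|w_n|<b\ \Longrightarrow\ \max_j|w_j|<b,\qquad
|w_n|>a\ \Longrightarrow\ \min_j|w_j|>a.
\end{equation}
Hence $g=f\circ\Phi$ is a submersion on $U=\{z\in\C\times P^+:|w_n|<b\}$.

Let $\Omega=\{z\in\C\times P^+:|w_n|>a\}$. A point of $\Omega$ is recovered from $(w_n,z')$ by taking the successive roots $w_{j-1}=\lambda(w_j-z_j)^{1/m}$, and the radicands do not vanish by \eqref{eq:chain}. So $z\mapsto(w_n,z')$ is a finite unbranched covering of $\{|w_n|>a\}\times P^+$ by $\Omega$. As $P^+$ is simply connected, each component of $\Omega$ has global coordinates $(\zeta,z')\in\{|\zeta|^\mu>a\}\times P^+$ with $w_n=\zeta^\mu$ for some integer $\mu\ge1$.

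Fix $\zeta$ with $a<|\zeta|^\mu<b$ and differentiate with respect to $z'$. Then $dw_n=0$, and \eqref{eq:chain} gives
\[
\|dw_{j-1}\|=\frac{|w_{j-1}|\,\|dw_j-dz_j\|}{m\,|w_j-z_j|}
\le\frac{b\,(\|dw_j\|+1)}{m\,(a-\sigma)}.
\]
Thus $\Phi$ maps the fibre $\{\zeta\}\times P^+$ to a subset of $\Delta_b^n$ of diameter $O(1/m)$, uniformly in $\zeta$. The $f$-preimages of charts cover the compact set $\overline\Delta{}_b^n$. By the Lebesgue number lemma, for large $m$ the map $g$ sends each of these fibres into a chart. Fix such an $m$.

Choose $a<a'<t_1<t_2<c'<b$ and a polydisc $P$ with $\overline\Delta{}_1^{n-1}\subset P\Subset P^+$. By Lemma \ref{lem:annulus}, applied on each component of $\Omega$, the map $g$ is extendable from $\{a'<|w_n|<c',\ z'\in P\}$ to $\{a'<|w_n|<R',\ z'\in P\}$ for every large $R'$. Put $Q=\overline\Delta_R\times\overline\Delta{}_1^{n-1}$, and apply Lemma \ref{lem:glue} to the Cartan pair
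\[
A=Q\cap\{|w_n|\le t_2\},\qquad B=Q\cap\{|w_n|\ge t_1\}.
\]
We obtain a submersion near $Q$ which equals $f\circ\Phi\circ\alpha$ near $A$, with $\alpha$ arbitrarily close to the identity. Since $A\supset\overline\Delta{}_1^n$ for large $m$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:runge}]
Call $K$ \emph{good} if the theorem holds for $K$ and all its neighbourhoods $U$. It is essential below that $V$ depends only on $K$ and $U$.

First let $K$ be a product of planar compact convex sets. Choose a product $D\subset U$ of bounded open convex sets containing $K$, and let $\phi:D\to\Delta_1^n$ be the product of their Riemann maps. Take a neighbourhood $V\Subset D$ of $K$ and $t<1$ with $\phi(\overline V)\subset\Delta_t^n$. Approximating each $\log\phi_i'$ by a polynomial, we approximate $\phi$ on $\overline V$ by a locally biholomorphic map $\psi:\C^n\to\C^n$. Choose $R$ with $\psi(U')\subset\Delta_R^n$. Lemma \ref{lem:polydisc} gives a submersion $f_1$ on $\Delta_R^n$ which equals $f\circ\phi^{-1}\circ\gamma_1$ on $\Delta_t^n$, with $\gamma_1$ close to the identity. Then $f'=f_1\circ\psi$ is as required, so $K$ is good.

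Next we prove that every convex polytope $K$ is good, by induction on its real dimension. A point is good by the first case. In suitable complex affine coordinates, the real affine span of $K$ is $E=\C^\mu\times\R^\nu\times\{0\}$. Choose a product $K_0\subset E$ of squares, intervals, and points which contains $K$. Choose real affine functions $\ell_1,\ldots,\ell_J$, nonconstant on $E$, such that the sets $K_j=K_{j-1}\cap\{\ell_j\le0\}$ end with $K_J=K$. We may assume that $K_j\ne K_{j-1}$ for all $j$.

Suppose that a neighbourhood $U_j$ of $K_j$ is given, starting with $U_J=U$. The face $F=K_{j-1}\cap\{\ell_j=0\}$ has smaller dimension than $K$, so it is good. Let $V_F$ be the neighbourhood of $F$ associated with $U_j$. For small $\delta>0$, the Cartan pair
\[
A=K_{j-1}\cap\{\ell_j\le\delta\},\qquad B=K_{j-1}\cap\{\ell_j\ge0\}
\]
satisfies $A\subset U_j$ and $A\cap B\subset V_F$. Lemma \ref{lem:glue} gives neighbourhoods $V_j$ of $K_j$ and $U_{j-1}$ of $K_{j-1}$ such that every submersion on $U_j$ is extendable from $V_j$ to $U_{j-1}$. After $J$ steps we reach a neighbourhood $U_0$ of the good set $K_0$; let $V_0$ be associated with it. By transitivity, any neighbourhood $V\Subset V_0\cap\cdots\cap V_J$ of $K$ has the required property.

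Finally, an arbitrary compact convex set $K\subset U$ lies in a polytope contained in $U$.
\end{proof}

\begin{remark}\label{rem:fixed}
The target was enlarged only in Lemma \ref{lem:chart}. If $Y$ is covered by open sets biholomorphic to $\C^q$, we may use only these sets as charts, and then $Y'=Y$.
\end{remark}

\section{Proof of Theorem \ref{th:global}}\label{sec:global}

Formal submersions from $X$ to $Y$ are the sections of a locally trivial bundle over $X$, whose fibre is path connected if $Y$ is connected. They therefore have the usual homotopy extension properties, which do not require a Hausdorff fibre. We call $\vartheta=(f,\theta)$ \emph{holomorphic near $K$} if $f$ is holomorphic and $\theta=df$ on a neighbourhood of $K$. We write $\ker\vartheta=\ker\theta$, and we fix a distance on the Grassmann bundle of $TX$.

We shall use the fact that the graph of a continuous map $f:X\to Y$ over a compact set $S$ has a Hausdorff neighbourhood in $X\times Y$. To see this, cover $S$ by finitely many open sets $W_i$ such that $f(\overline W_i)$ lies in a chart $Y_i$, and put
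\begin{equation}\label{eq:Z}
Z=\Big\{(x,y): x\in\bigcup_i W_i,\ \ y\in Y_i\text{ whenever }x\in\overline W_i\Big\}.
\end{equation}
This set is open. Two of its points over the same $x\in W_i$ lie in the Hausdorff open set $W_i\times Y_i$, so $Z$ is an ordinary complex manifold.

\begin{proposition}\label{prop:step}
Let $K\subset L$ be compact sets in $X$, with $K$ being $\Oscr(X)$-convex. Let $\vartheta=(f,\theta)$ be a formal submersion from $X$ to $Y$ which is holomorphic near $K$, and let $\epsilon>0$. There are an enlargement $Y'$ of $Y$ and a homotopy $\vartheta_t$ of formal submersions from $X$ to $Y'$, with $\vartheta_0=\vartheta$, such that
\begin{enumerate}[\rm (a)]
\item $\vartheta_1=(f',\theta')$ is holomorphic near $L$;
\item $f'=f\circ\gamma$ near $K$, where $\gamma$ is holomorphic and $\epsilon$-close to the identity in the $C^1$ norm on $K$;
\item $\ker\vartheta_t$ is $\epsilon$-close to $\ker\vartheta$ over $K$ for all $t\in[0,1]$.
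\end{enumerate}
\end{proposition}

\begin{proof}
Choose a strongly plurisubharmonic Morse exhaustion function $\rho$ such that $\rho<0$ on $K$, the value $0$ is regular, and $\vartheta$ is holomorphic near $\{\rho\le0\}$. We may assume that the critical points lie on distinct levels and are in the normal form used in \cite[Section 6]{F03}. We reach a sublevel set containing $L$ in finitely many steps of two kinds. Properties (b) and (c) survive composition if each step is sufficiently accurate.

\smallskip
\emph{The noncritical step.} Suppose that $\rho$ has no critical values in $[c,c']$ and that $\vartheta$ is holomorphic near $D=\{\rho\le c\}\supset K$. By \cite[Lemma 5.10.3]{Fbook}, the set $D'=\{\rho\le c'\}$ is obtained from $D$ by finitely many convex bumps. Each bump replaces a compact set $A$ by $A\cup B$, where $(A,B)$ is a Cartan pair and $B$ and $A\cap B$ are convex in local holomorphic coordinates near $B$. Apply Theorem \ref{th:runge} to $A\cap B$, and then Lemma \ref{lem:glue}, at each bump. This gives a submersion $f'$ near $D'$ with $f'=f\circ\gamma$ on a fixed neighbourhood of $D$, where $\gamma$ is arbitrarily close to the identity.

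Write $\gamma=\exp v$ with $v$ a small holomorphic vector field, and put $\gamma_t=\exp(tv)$. The $1$-jets of $f\circ\gamma_t$ form a small homotopy from $\vartheta$ to $(f',df')$ over $D$. A slightly larger sublevel set than $D'$ deformation retracts onto $D$, so this extends to a homotopy between the same sections over a neighbourhood of $D'$. Cutting it off gives the required homotopy on $X$.

\smallskip
\emph{The critical step.} Let $c>0$ be a critical value, of index $\lambda$. We recall the geometry from \cite[Section 6, Lemma 6.7]{F03}; see also \cite[Section 3.11]{Fbook}. For small $c_0>0$ there are a number $t_0\in(0,c_0)$, a compact disc $E$, and a strongly plurisubharmonic function $\tau$ on $\{\rho<c+3c_0\}$ with the following properties.
\begin{itemize}
\item In local holomorphic coordinates, $E$ is a disc in $\R^\lambda\subset\C^n$ centred at the critical point, and its boundary lies in $\{\rho<c-t_0\}$.
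\item The set $\{\rho\le c-t\}\cup E$ is holomorphically convex for $0<t\le t_0$.
\item $\{\rho\le c-c_0\}\subset\{\tau\le0\}\subset S:=\{\rho\le c-t_0\}\cup E$.
\item The set $\{\tau\le2c_0\}$ is compact and contains $\{\rho\le c+c_0\}$, and $\tau$ has no critical values in $(0,2c_0]$.
\end{itemize}
Take $c_0<c$. It suffices to make $\vartheta$ holomorphic near $S$. It is then holomorphic near $\{\tau\le t\}$ for some $t>0$, and the noncritical step for $\tau$ reaches $\{\rho\le c+c_0\}$.

By the noncritical step we may assume that $\vartheta$ is holomorphic near $D=\{\rho\le c-t_0/2\}$. Let $Z$ be the manifold \eqref{eq:Z} for the graph of $f$ over $D\cup E$. Along $E$, write $\theta$ as an $n$-tuple $(\theta_1,\ldots,\theta_n)$ of tangent vectors to $Y$. Consider the following open differential relation for $(f,\theta_{\lambda+1},\ldots,\theta_n)$ on $E$: the vectors
\[
\frac{\partial f}{\partial x_1},\ldots,\frac{\partial f}{\partial x_\lambda},\ \theta_{\lambda+1},\ldots,\theta_n
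\]
span the tangent space of $Y$ over $\C$. If all but one of these vectors are fixed, the admissible values of the remaining one form the empty set, the whole space, or the complement of a complex hyperplane. So the relation is ample. Open ample relations satisfy the relative, $C^0$-dense h-principle \cite[Section 2.4]{Gromov}, which we apply in a tubular neighbourhood of the graph in $Z$. It gives a homotopy of $\vartheta$, fixed near $D$, after which $\theta_j=\partial f/\partial x_j$ on $E$ for $j\le\lambda$. We can then arrange that $f$ is smooth near $D\cup E$, with graph in $Z$, and that its real differential along $E$ is the complex linear map $\theta$.

Now apply the Mergelyan theorem \cite[Theorem 3.8.1]{Fbook} to the map $x\mapsto(x,f(x))\in Z$. This map is holomorphic near $D$, and its $\bar\partial$-derivative vanishes on the totally real disc $E$. The theorem gives holomorphic maps from neighbourhoods of $D\cup E$ to $Z$ which converge to it uniformly on $D$ and in $1$-jets along $E$. Let $f'$ be the $Y$-component of a close approximant. Its $1$-jet is close to $\vartheta$ on $S$. Hence $f'$ is a submersion near $S$, and $(f',df')$ is joined to $\vartheta$ there by a small homotopy, which we cut off. Lemma \ref{lem:compare} gives (b).
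\end{proof}

To obtain completeness we use Globevnik's labyrinths \cite{Globevnik1}, in the form constructed by Alarc\'on, Globevnik, and L\'opez \cite{AGL}; see also \cite[Lemma 2.1]{AF}. Let $\B$ be the open unit ball in $\C^N$.

\begin{lemma}[\cite{AGL}]\label{lem:labyrinth}
For $0<r<s$ and $M>0$, there is a finite union $\Lambda\subset s\B\setminus r\overline\B$ of pairwise disjoint compact convex sets such that $r\overline\B\cup\Lambda$ is polynomially convex, and every path from $r\overline\B$ to $\C^N\setminus s\B$ which misses $\Lambda$ has Euclidean length at least $M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:global}]
We may assume that $Y$ is connected. Embed $X$ as a closed submanifold of $\C^N$, and put $K_j=X\cap j\overline\B$. Choose $s_j\in(j,j+1)$ and a labyrinth in the shell $s_j\B\setminus j\overline\B$, and let $\Lambda_j$ be its intersection with $X$. The set $K_j\cup\Lambda_j$ is $\Oscr(X)$-convex. On $K_{j+1}$ the metric $\ggot$ is comparable to the Euclidean one. So we can choose $M$ such that every path in $X\setminus\Lambda_j$ crossing this shell has $\ggot$-length at least $1$ inside the shell. A convex subset of the shell has diameter at most $2(s_j^2-j^2)^{1/2}$. Taking $s_j$ close to $j$, we ensure that each convex piece of the labyrinth meets $X$ inside a coordinate ball of $X$. Finally, choose pairwise disjoint open balls $O_1,O_2,\ldots$ in one chart of $Y$.

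We construct formal submersions $\vartheta_j=(f_j,\theta_j)$ into successive enlargements $Y_j$ of $Y$, with $\vartheta_j$ holomorphic near $K_j$. Proposition \ref{prop:step} with $K=\varnothing$ gives $\vartheta_1$, homotopic to $(f_0,\theta_0)$.

Suppose that $\vartheta_j$ is given. For each piece of $\Lambda_j$, take a coordinate ball containing it and a holomorphic submersion of this ball into $O_j$. Its $1$-jet is homotopic to $\vartheta_j$ over the ball, since the ball is contractible and $Y_j$ is connected. Cut off these homotopies in pairwise disjoint neighbourhoods of the pieces which miss $K_j$. This deforms $\vartheta_j$ to a formal submersion which is holomorphic near $K_j\cup\Lambda_j$ and maps $\Lambda_j$ into $O_j$. Apply Proposition \ref{prop:step} with $K=K_j\cup\Lambda_j$ and $L=K_{j+1}$. We obtain $\vartheta_{j+1}$ with
\[
f_{j+1}(\Lambda_j)\subset O_j,\qquad f_{j+1}=f_j\circ\gamma_j\quad\text{near }K_j,
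\]
and a homotopy from $\vartheta_j$ to $\vartheta_{j+1}$ which moves the kernel by less than $2^{-j}$ over $K_j$.

Choose the maps $\gamma_i$ successively close enough to the identity. Then, for each $j$, the compositions $\gamma_j\circ\cdots\circ\gamma_i$ converge in $C^1$ on $K_j$ as $i\to\infty$, and their limits satisfy $\phi_j=\gamma_j\circ\phi_{j+1}$. The closeness of $\phi_{j+1}$ to the identity can be prescribed after $f_{j+1}$ and $\gamma_j$ have been chosen. Hence we can arrange that the maps $f_j\circ\phi_j$ are submersions on $X\cap j\B$ which agree on their common domains, and that $f_{j+1}\circ\phi_{j+1}$ maps $\Lambda_j$ into $O_j$. They define a holomorphic submersion $f:X\to Y'=\bigcup_jY_j$ with $f(\Lambda_j)\subset O_j$ for all $j$. The concatenated homotopies of kernels converge locally uniformly to a homotopy from $\ker\theta_0$ to $\ker df$.

Since the sets $O_j$ are disjoint, a fibre of $f$ meets at most one of the sets $\Lambda_j$. The fibre is closed in $X$, so a divergent path in it crosses all but finitely many of the shells. The path therefore has infinite $\ggot$-length. The last assertion of the theorem follows from Remark \ref{rem:fixed}.
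\end{proof}

\section{Proofs of Theorems \ref{th:top} and \ref{th:main}}\label{sec:top}

Let $\Gamma_q$ be the groupoid of germs of local biholomorphisms of $\C^q$. A holomorphic Haefliger structure is a $\Gamma_q$-structure, and such structures are classified up to homotopy by maps to a space $B\Gamma_q$; see \cite{Haefliger}. Put $B=BU(q)$ and $d=2q-2$. Let $\nu:B\Gamma_q\to B$ classify the normal bundle. We regard $\nu$ as a fibration, with fibre $F$. By Landweber's theorem \cite{Landweber}, $F$ is $(q-1)$-connected.

Our aim is a section of $\nu$ over the $d$-skeleton of $B$. In this range of dimensions the problem is a stable one, and it can be solved one prime at a time. Linear actions of discrete groups, as in Bott and Heitsch \cite{BH}, give stable sections modulo powers of a prime. Foliations by torus orbits will show that these lift to integral sections.

We use parametrized spectra over $B$; see \cite{MS}. If $\Msf$ is one and $Z$ is a space over $B$, then $\Msf^j(Z)$ denotes the corresponding twisted cohomology group. If the fibre of $\Msf$ has only finitely many nonzero homotopy groups $\pi_i\Msf$, then
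\begin{equation}\label{eq:AH}
\parbox{0.8\textwidth}{$\Msf^j(Z,Z')$ has a finite filtration whose quotients are subquotients of the groups $H^{i+j}(Z,Z';\pi_i\Msf)$.}
\end{equation}
The coefficients are constant because $B$ is simply connected. We write $\Msf/m$ for the cofibre of multiplication by $m$. Its cohomology groups are annihilated by $m^2$.

Fix a prime $p$. Let $\Ncal\subset U(q)$ be the group of monomial matrices. Let $\Ncal_p\subset\Ncal$ be the discrete group of those whose nonzero entries are roots of unity of $p$-power order. Taking germs at the origin gives a map $B\Ncal_p\to B\Gamma_q$. Its composition with $\nu$ is the natural map $B\Ncal_p\to B\Ncal\to B$.

\begin{lemma}\label{lem:toric}
Let $\Hsf$ be a parametrized $H\Z_{(p)}$-module over $B$ whose homotopy groups lie in degrees $0,\ldots,d$, and let $a\ge1$. There are a manifold $Z$ and a map $Z\to B\Gamma_q$ such that
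\begin{enumerate}[\rm (i)]
\item the pullback $\Hsf^1(B)\to\Hsf^1(Z)$ is injective;
\item a class in $(\Hsf/p^a)^0(B\Gamma_q)$ which vanishes on $B\Ncal_p$ also vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=p^{2a}$. Choose $u_1,\ldots,u_q\in\Z^q$ forming a matrix all of whose square minors are nonzero. Let $\T=(\C^*)^q$ act on $\C^{2q}$ with the weights
\[
e_1,\ldots,e_q,\ mu_1,\ldots,mu_q,
\]
where $e_i$ is the standard basis. Any $q$ of these weights are linearly independent. Hence the action is locally free on the set $O$ of points with at least $q$ nonzero coordinates. The complement of $O$ has complex codimension $q+1$, so $O$ is $2q$-connected.

Let $\T$ act on $\Xi=(\C^{q+1}\setminus\{0\})^q$ by scaling the factors, and put $Z=(O\times\Xi)/\T$. This is a bundle over $(\CP^q)^q$ with fibre $O$. In degrees at most $2q$, its cohomology with coefficients in any group $A$ is $\Z[x_1,\ldots,x_q]\otimes A$. Here $x_i=c_1(L_i)$, and $L_i$ is the line bundle associated with the weight $e_i$. The products of the $\T$-orbits in $O$ with $\Xi$ descend to a holomorphic foliation of codimension $q$ on $Z$. This defines the map $Z\to B\Gamma_q$. The normal bundle of the foliation is stably the sum of the line bundles associated with the $2q$ weights, so its total Chern class is
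\begin{equation}\label{eq:chern}
\prod_i(1+x_i)\prod_j(1+m\,u_j\cdot x)\equiv\prod_i(1+x_i)\pmod p.
\end{equation}

To prove (i), let $g:Z\to B$ classify the normal bundle. Choose a homogeneous basis $\{b_\alpha\}$, containing $1$, of $\Z[x]$ as a module over the symmetric polynomials. Consider the map
\[
\Theta:\bigoplus_\alpha H^{j-\deg b_\alpha}(B;A)\to H^j(Z;A),\qquad
(y_\alpha)\mapsto\sum_\alpha b_\alpha\, g^*y_\alpha.
\]
Let $j\le2q$. For $A=\Z_{(p)}$, it is a map of finitely generated free modules which is an isomorphism modulo $p$ by \eqref{eq:chern}. So it is an isomorphism for $\Z_{(p)}$, and hence for every $\Z_{(p)}$-module $A$. The same formula defines $\Theta$ for $\Hsf$ and for its Postnikov truncations. Induction up the Postnikov tower with the five lemma shows that $\Theta$ is an isomorphism onto $\Hsf^j(Z)$ for $j\le1$, since only ordinary cohomology in degrees at most $d+2=2q$ occurs. As $1$ belongs to the basis, $g^*$ is injective.

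To prove (ii), let $G\subset\T\cap\Ncal_p$ be the group of $q$-tuples of $m$-th roots of unity. Put
\[
Z'=(O\times\Xi)/G,\qquad Z''=\Xi/G.
\]
The projection $Z'\to Z$ is a composition of $q$ principal $\C^*$-bundles with first Chern classes $mx_i$. Since $m$ annihilates $(\Hsf/p^a)$-cohomology, the Gysin sequences show that $(\Hsf/p^a)^0(Z)\to(\Hsf/p^a)^0(Z')$ is injective.

The group $G$ fixes the point $(0,\mathbf1)\in O$, where $\mathbf1=(1,\ldots,1)\in\C^q$. This point defines a section $Z''\to Z'$ of the bundle $Z'\to Z''$ with fibre $O$. The pair $(Z',Z'')$ is $2q$-connected, and the homotopy groups of $\Hsf/p^a$ lie in degrees at most $d+1$. By \eqref{eq:AH}, the map $(\Hsf/p^a)^0(Z')\to(\Hsf/p^a)^0(Z'')$ is injective too.

Finally, the slice $\C^q\times\{\mathbf1\}\subset O$ is transverse to the orbits, and $G$ acts on it by its standard linear action. The Haefliger structure induced on $Z''$ is therefore the flat one defined by this action. Thus $Z''\to Z\to B\Gamma_q$ factors up to homotopy through $BG\to B\Ncal_p$, and (ii) follows.
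\end{proof}

\begin{proposition}\label{prop:section}
The fibration $\nu$ has a section over the $d$-skeleton $W$ of $B$.
\end{proposition}

\begin{proof}
We use the Schubert cell structure, so $W$ is a finite connected complex. Let $\Ssf$ be the fibrewise suspension spectrum of $\nu$, with fibre $\Sigma^\infty F_+$. Collapsing $F$ to a point gives an augmentation from $\Ssf^0(W)$ to the stable cohomotopy ring of $W$. It also defines an integer-valued \emph{degree} on $\Ssf^0(W)$.

A fibration with $r$-connected fibre over a complex of dimension at most $2r+1$ has a section if its stable cohomotopy Euler class vanishes \cite[Section 3]{KW}. This class is the image of $1$ in the cofibre of the augmentation. Taking $r=q-1$, we see that it suffices to find a class in $\Ssf^0(W)$ with augmentation $1$. Elements of degree $1$ in the stable cohomotopy ring of $W$ are invertible, so a class of degree $1$ is enough. The degrees form a subgroup of $\Z$. Hence it suffices to find, for each prime $p$, a class whose degree is prime to $p$.

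Let $\Msf$ and $\Hsf$ be the fibrewise Postnikov truncations in degrees at most $d$ of $\Ssf_{(p)}$ and of $\Ssf\wedge H\Z_{(p)}$, respectively. Let $\eta:\Msf\to\Hsf$ be the Hurewicz map. Since $W$ is finite and $\dim W\le d$, we have $\Msf^0(W)=\Ssf^0(W)\otimes\Z_{(p)}$. The bundle $B\Ncal\to B$ has fibre $U(q)/\Ncal$, whose Euler characteristic is $1$. Its Becker--Gottlieb transfer \cite{BG} is a map of parametrized spectra \cite[Chapter 15]{MS}, and it induces a map $\Msf^0(B\Ncal)\to\Msf^0(B)$ which preserves degrees. We are thus reduced to finding a class in $\Msf^0(B\Ncal)$ of degree $1$ modulo $p$.

Let $\sigma\in\Msf^0(B\Gamma_q)$ be the class of the diagonal section. It has degree $1$. The map $B\Ncal_p\to B\Ncal$ is an isomorphism in homology modulo $p$. Indeed, this holds for the inclusion of the $p$-power roots of unity in the circle, and it passes to products and to extensions by the symmetric group. By \eqref{eq:AH}, for each $a\ge1$ there is a unique class
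\[
s_a\in(\Msf/p^a)^0(B\Ncal)
\]
whose pullback to $B\Ncal_p$ is the reduction of $\sigma$. By uniqueness, $s_a$ reduces to $s_1$. The Bocksteins $\beta s_a\in\Msf^1(B\Ncal)$ therefore satisfy
\begin{equation}\label{eq:bockstein}
\beta s_1=p^{a-1}\beta s_a.
\end{equation}

We claim that one nonzero integer annihilates all the classes $\beta s_a$. The spaces $B$ and $B\Ncal$ have finite type and the same rational cohomology, so each group $H_j(B,B\Ncal;\Z)$ is finite. By \eqref{eq:AH}, there is an integer $D\ge1$ which annihilates $(\Hsf/p^a)^1(B,B\Ncal)$ for all $a$. Hence $D\eta s_a$ is the pullback of a class $y_a\in(\Hsf/p^a)^0(B)$. The class
\[
\nu^*y_a-D\eta\sigma\in(\Hsf/p^a)^0(B\Gamma_q)
\]
vanishes on $B\Ncal_p$. By Lemma \ref{lem:toric}(ii), it vanishes on $Z$. So the pullback of $y_a$ to $Z$ is the reduction of a class in $\Hsf^0(Z)$, and its Bockstein is zero. Lemma \ref{lem:toric}(i) gives $\beta y_a=0$, and hence $D\eta\beta s_a=0$.

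The positive stable homotopy groups of spheres are finite, so the homotopy groups of the fibre of $\eta$ have finite exponent. By \eqref{eq:AH}, so does the kernel of $\eta:\Msf^1(B\Ncal)\to\Hsf^1(B\Ncal)$. This proves the claim.

All these groups are $\Z_{(p)}$-modules, so the integer in the claim can be taken to be a power of $p$. Then \eqref{eq:bockstein} with $a$ large gives $\beta s_1=0$. Thus $s_1$ lifts to a class in $\Msf^0(B\Ncal)$, and this class has degree $1$ modulo $p$.
\end{proof}

It remains to replace a Haefliger structure by a map to a premanifold. General position makes this possible up to dimension $2q$.

\begin{lemma}\label{lem:leafspace}
Let $N$ be the normal bundle of a $\Gamma_q$-structure on a finite simplicial complex $W$ of dimension at most $2q$. Then $N\cong h^*TY$ for a continuous map $h$ from $W$ to a premanifold $Y$ of dimension $q$.
\end{lemma}

\begin{proof}
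We use the graph, or foliated microbundle, of the structure \cite{Haefliger}. This is a space $Z\supset W$ with a retraction $r:Z\to W$, a finite open cover $\{Z_i\}$, and maps $F_i:Z_i\to\C^q$. Each $(r,F_i)$ is a homeomorphism onto an open subset of $W\times\C^q$. The maps $F_i$ differ locally by biholomorphisms, and they induce the given structure on $W$.

After subdividing $W$ and shrinking $Z$, we find subcomplexes $K_i$ whose interiors cover $W$ and which satisfy $r^{-1}(K_i)\subset Z_i$. Fix a metric on $W$, and choose $\epsilon>0$ such that every set of diameter at most $3\epsilon$ lies in some $K_i$. For a section $s$ of $r$, consider the condition
\begin{enumerate}
\item[$(*_i)$] $F_i\circ s$ is not constant on any continuum in $K_i$ of diameter at least $\epsilon$.
\end{enumerate}
This condition is open in the uniform topology, since Hausdorff limits of continua are continua. It is also dense. Indeed, as $\dim K_i\le2q$, we can approximate $F_i\circ s$ on $K_i$ by a piecewise linear map with finite fibres, and extend the small change by a cutoff. So there is a section $s$, homotopic to the inclusion, which satisfies $(*_i)$ for all $i$.

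For $\delta>0$, let $\Omega$ be the open set of points $\omega\in Z$ such that $|F_i(\omega)-F_i(s(r(\omega)))|<\delta$ whenever $r(\omega)\in K_i$. A \emph{leaf} of $\Omega$ is a class of points joined by paths in $\Omega$ along which the maps $F_i$ are locally constant. If $\delta$ is small, every leaf projects to a set of diameter at most $\epsilon$. Otherwise there would be, for arbitrarily small $\delta$, a path in a leaf whose projection has diameter $\epsilon$. This projection lies in some $K_i$, and $F_i\circ s$ varies on it by less than $2\delta$. A Hausdorff limit of such projections would contradict $(*_i)$.

Let $Y$ be the space of leaves of $\Omega$. The projection $\Omega\to Y$ is open, because a path in a leaf can be displaced to all nearby leaves. Given $\omega\in\Omega$, choose $K_i$ containing the ball of radius $3\epsilon/2$ about $r(\omega)$. Take a small neighbourhood of $\omega$ which, in the coordinates $(r,F_i)$, is the product of a connected open subset of $W$ and a ball. Every leaf meeting this neighbourhood lies in $Z_i$, so $F_i$ is constant on it. Thus $F_i$ identifies the set of these leaves with the ball. These identifications are charts on $Y$, and their transition maps are locally the biholomorphisms relating the maps $F_i$. Hence $Y$ is a premanifold, and the $\Gamma_q$-structure of $\Omega$ is pulled back from $Y$. Take $h$ to be $s$ followed by the projection to $Y$.
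\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
By cellular approximation, it suffices to treat the universal bundle over the $d$-skeleton of $B$. This skeleton is homotopy equivalent to a finite simplicial complex of dimension at most $d$. Apply Proposition \ref{prop:section} and then Lemma \ref{lem:leafspace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $q=n-k$. Recall that $X$ has the homotopy type of a CW complex of dimension at most $n$, and that the manifold of $j$-frames in $\C^n$ is $2(n-j)$-connected.

If $k\ge[n/2]$, then $n\le2k+1$, so there is an epimorphism $TX\to X\times\C^q$. Theorem \ref{th:global} applies with $Y=\C^q$; this is the case treated in \cite{AF}.

If $k<[n/2]$, then $n\le2q-2$. In particular, $TX$ has a trivial subbundle of rank $k$. Let $E\subset TX$ be any complex subbundle of rank $k$. Theorem \ref{th:top} gives a premanifold $Y$ of dimension $q$ and a continuous map $f_0:X\to Y$ with $f_0^*TY\cong TX/E$. The quotient projection then defines a formal submersion with kernel $E$. Theorem \ref{th:global} provides a holomorphic submersion $f:X\to Y'$ with $\ggot$-complete fibres such that $\ker df$ is homotopic to $E$. The components of its fibres are the leaves of the required foliation.
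\end{proof}

\begin{remark}\label{rem:Bott}
The last assertion of Theorem \ref{th:main} fails for $n/2+1\le k\le n-1$, that is, for $q\ge1$ and $n\ge2q+2$. Let $X_0$ be the affine manifold of pairs consisting of a point and a hyperplane in $\CP^{q+1}$ which are not incident. It has dimension $2q+2$ and is homotopy equivalent to $\CP^{q+1}$. Put $X=X_0\times\C^{n-2q-2}$, and let $L$ be the pullback of the hyperplane bundle. By the connectivity of frame manifolds, there is an epimorphism $TX\to L\oplus\C^{q-1}$. Since $c_1(L)^{q+1}\ne0$ in $H^{2q+2}(X;\C)$, Bott's vanishing theorem \cite{Bott} shows that its kernel is not homotopic to the tangent bundle of any holomorphic foliation. For that assertion we leave undecided only the values of $k$ with $[n/2]\le k<n/2+1$.
\end{remark}

\end{document}
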